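\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\M}{\mathcal M}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\pt}{\tilde p}
\newcommand{\Kb}{\bar K}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Global statistical uniformization]{Global Statistical Uniformization
of Surfaces by Heat-Kernel Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Brownian motion selects constant curvature among all metrics of
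given area on a closed surface, at every scale and with no bound on the
geometry. Let $\Kb$ be the average Gauss curvature. First, in positive genus,
the source-averaged entropy of the diffusion on the universal cover, observed
at an independent time of mean $t$, is at most $\log(4\pi et)-\Kb t$. Equality
holds exactly for constant curvature and one explicit law of the observation
time, which is deterministic on the torus. Second, in every genus, constant
curvature uniquely minimizes each Laplace transform of the averaged return
density on the universal cover. On the sphere this is the Laplace-transformed
form of the conjecture that the round metric minimizes the heat trace. Third,
flat metrics are the only global maximizers of the plane heat-kernel Fisher
volume integrated over logarithmic time, and in positive genus the two-term
heat trace expansion becomes a lower bound for every metric after a weighted
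half-integration in time. The proofs compare the diffusion with holomorphic
curves, whose averaged invariants are fixed by the Riemann--Roch and Pl\"ucker
formulas.
\end{abstract}

\maketitle

\section{Introduction}

A diffusion forgets its starting point at a rate that depends on the geometry.
Cho and Jang~\cite{CJ} asked whether this loss of information characterizes
the constant-curvature metrics of a closed surface $\M$, and called the
problem \emph{statistical uniformization}. Their criterion is the volume $V_t$
of $2tJ_t$, where $J_t$ is the Fisher information about the source carried by
the position at time $t$. They proved that it selects constant curvature as
$t\to0$ within classes of bounded geometry, and that a flat torus is a local
maximizer among small perturbations of limited frequency. The problem without
a priori bounds was left open \cite[\S17]{CJ}. Its solution requires a change
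of criterion, since at a fixed time the flat metric can be a saddle point of
$V_t$ \cite[\S10]{CJ}.

We give criteria for which the unrestricted problem has an exact answer. Let
$(\M,g)$ be a smooth closed connected oriented surface of area $A$ and Euler
characteristic $\chi$, and put $\Kb=2\pi\chi/A$. Write $p_t$ and $\pt_t$ for
the heat kernels of $\Delta_g$ on $\M$ and on its universal cover $\Mt$, and
$\av{\,\cdot\,}$ for the average over $x\in\M$. A \emph{clock} is a random
time $T>0$, independent of the diffusion, with $\E T+\E T^{-1}<\infty$;
constants are clocks. The position at time $T$ has density $\pt^{\,T}=\E\pt_T$
and averaged entropy
\[
 \widetilde H_T(g)=\av{-\int_{\Mt}\pt^{\,T}(x,y)\log\pt^{\,T}(x,y)\,dA(y)}.
\]
Define $p^T$ and $H_T(g)$ in the same way on $\M$. Then $\log A-H_T(g)$ is the
mutual information between a uniformly chosen source and the endpoint. For
$\Kb\le0$ we single out one clock of mean $t$: put $T_t=t$ if $\Kb=0$, and
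otherwise
\begin{equation}\label{eq:clock}
 T_t=\sum_{j\ge0}(t_j-t_{j+1})\,\xi_j,\qquad t_j=\frac{t}{1+j|\Kb|t},
\end{equation}
with independent exponential variables $\xi_j$ of mean one. Its variance is at
most $|\Kb|t^3/3$, and it depends on the surface only through $\chi/A$.

The first result is a sharp entropy bound with no curvature hypothesis.

\begin{thmA}[Constant curvature maximizes entropy]
Let $\chi\le0$ and $t>0$. For every metric $g$ on $\M$ and every clock $T$ of
mean $t$,
\begin{equation}\label{eq:A}
 H_T(g)\le\widetilde H_T(g)\le\log(4\pi et)-\Kb t .
\end{equation}
The second inequality is an equality if and only if $g$ has constant curvature
and $T$ has the law of $T_t$. On the sphere, \eqref{eq:A} holds whenever
$A/(4\pi t)$ is an integer, and $H_T(g)<\log(4\pi et)$ for all $t$.
\end{thmA}

\noindent This is proved in Sections~\ref{sec:balanced}
and~\ref{sec:equality}. For instance, in any doubly periodic metric on the
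plane that is not flat, Brownian motion has at every time strictly less
averaged entropy than Euclidean Brownian motion. On the closed surface itself,
with $\chi\le0$ and the clock $T_t$, constant curvature minimizes the mutual
information among all metrics of area $A$ up to an error $O(e^{-c/t})$
(Corollary~\ref{cor:closed}).

The second result is exact in every genus, including zero. It concerns
$\pt_{2t}(x,x)=\int\pt_t(x,y)^2\,dA(y)$. On the sphere the integral of this
quantity is one plus the chi-square information between source and endpoint.
Let $p^0_t$ be the on-diagonal heat kernel of the simply connected space form
of curvature $\Kb$.

\begin{thmB}[Constant curvature minimizes returns]
For every $(\M,g)$ and every $m>0$,
\begin{equation}\label{eq:B}
 \mathcal R_m(g):=\int_0^\infty e^{-mt}\bigl(\av{\pt_t(x,x)}-p^0_t\bigr)\,dt\ge0,
\end{equation}
with equality if and only if $g$ has constant curvature. In particular, let
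$\lambda_j$ be the Laplace eigenvalues of a metric on the sphere and
$\lambda_j^0$ those of the round metric of the same area. Then
\[
 \sum_{j\ge0}\Bigl(\frac1{\lambda_j+m}-\frac1{\lambda_j^0+m}\Bigr)\ge0
 \qquad(m>0),
\]
with equality only for round metrics.
\end{thmB}

\noindent Theorem~\ref{thm:remainder} gives this with a remainder term.

The third result returns to the Fisher volume, and also treats the heat trace
$Z(t)=\sum_je^{-t\lambda_j}$ of $\M$. Let $\widetilde V_t\ge V_t$ be the Fisher
volume of a fundamental domain when the endpoint is observed on $\Mt$. For a
torus this is the plane volume $V_t^\infty$ of \cite{CJ}.

\begin{thmC}[Fisher volume and heat trace]
Put $\chi_-=\min(\chi,0)$. For every $(\M,g)$ and every $t>0$,
\begin{gather}
 \int_0^t\bigl(\widetilde V_s(g)-A\bigr)\,\frac{ds}s\le-2\pi\chi_-\,t,
 \label{eq:C1}\\
 \int_0^t\frac{s^{3/2}}{\sqrt{t-s}}
 \Bigl(Z(s)-\frac A{4\pi s}-\frac{\chi_-}6\Bigr)\,ds\ge0 .\label{eq:C2}
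\end{gather}
On a torus, equality holds in \eqref{eq:C1} if and only if $g$ is flat.
\end{thmC}

\noindent This is proved in Section~\ref{sec:fisher}. Thus on the torus the
criterion of Cho and Jang is globally correct once it is integrated over
scales, with no restriction on amplitude, frequency or conformal class. For
$\chi\le0$ the constants in \eqref{eq:C1} and \eqref{eq:C2} are those of the
small-time expansions \cite{CJ,MS}, so they are optimal.

The main difficulty is that an arbitrary metric gives no pointwise control of
its heat kernel. We therefore use test objects whose cost depends on the metric
only through a degree. For Theorem~A the test object is the overlap of two
points on a balanced holomorphic curve. Its logarithm is subharmonic up to the
curvature of a line bundle, and a stationary diffusion sees only the integral
of that curvature. For Theorem~B it is an operator with constant eigenvalues
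whose eigenvectors form the osculating frame of a holomorphic curve. By the
Pl\"ucker formulas, its averaged Dirichlet energy is the same for all metrics
with the same $\Kb$.

Our comparison points are the following. When $K\ge0$ pointwise, the bound
$H_t\le\log(4\pi et)$ follows from the Li--Yau inequality~\cite{LY}. Small-time
entropy expansions are in \cite{MPR,CJ}, and the large-time entropy rate on
negatively curved surfaces is studied in \cite{Led}. The positivity of the
second variations of $-\widetilde H_t$ and of the plane heat trace at a flat
metric is proved in \cite[\S10]{CJ}; it suggested the present inequalities. On
the sphere, Morpurgo studied the round metric as a local minimizer of
$Z(t)$~\cite{Mor1}, and Fischetti, Wallis and Wiseman conjectured from numerical
evidence that it is the global minimizer at every time~\cite{FWW}. Theorem~B
proves the Laplace transform of that conjecture. Its limit $m\to0$ is Morpurgo's
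spectral form of the logarithmic Hardy--Littlewood--Sobolev
inequality~\cite{Mor2}. Other global results concern the
determinant~\cite{OPS}, the first three eigenvalues~\cite{Her,WZ}, and all
eigenvalues under the hypothesis $K\ge1$~\cite{LWX}.

Balanced curves extend Hersch's centering argument and are due to Bourguignon,
Li and Yau~\cite{BLY}; see also \cite{Don}, and \cite{IKPS} for the associated
Markov kernels. The clock \eqref{eq:clock} is a probabilistic reading of
Berezin's product formula~\cite{Ber2}. The frame calculus is classical
\cite{Cal,EW,GH}, and a quaternionic Pl\"ucker formula was applied to Dirac
eigenvalues in \cite{FLPP}.

We do not prove the heat trace conjecture at a fixed time, and on the sphere
Theorem~A does not identify the maximizer. Section~\ref{sec:remaining} states
these questions. Section~\ref{sec:covers} fixes notation,
Sections~\ref{sec:balanced}--\ref{sec:fisher} prove Theorems~A and~C, and
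Section~\ref{sec:frames} proves Theorem~B independently of them.

\section{Heat kernels and finite covers}\label{sec:covers}

\subsection{Notation and conventions}
In a holomorphic coordinate we write $g=4\varrho|dz|^2$, so that for real $u$
\[
 \Delta u=\varrho^{-1}\partial\bar\partial u,\qquad
 |\nabla u|^2=\varrho^{-1}|\partial u|^2,\qquad K=-\tfrac12\Delta\log\varrho .
\]
Deck-invariant functions on $\Mt$ are regarded as functions on $\M$. We put
$P_t=e^{t\Delta}$, and $D(p\|q)=\int p\log(p/q)\ge0$ for probability densities.
The Fisher tensor and volume are
\[
 J_t(x)(X,X)=\int_\M\bigl(\partial_X\log p_t(x,y)\bigr)^2p_t(x,y)\,dA(y),\qquad
 V_t=2t\int_\M\sqrt{\det\nolimits_gJ_t}\,dA,
\]
where $X\in T_x\M$. Using $\pt_t$ and integrating $y$ over $\Mt$ defines
$\tilde J_t$ and $\widetilde V_t$. The parametrix \cite{BGV} and Gaussian upper
bounds \cite{LY} give, for all $t>0$ and all $x,y$,
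\begin{equation}\label{eq:heat}
 p_t(x,y)\le C(1+t^{-1}),\qquad
 \Bigl|\pt_t(x,y)-\frac1{4\pi t}e^{-d(x,y)^2/4t}\Bigr|\le C .
\end{equation}
Hence $p^T$ and $\pt^{\,T}$ are bounded and continuous, and $\widetilde H_T$ is
well defined in $(-\infty,\infty]$. Constants $c,C$ may depend on the metric and
on the fixed parameters $T$, $t$, $m$. They do not enter the inequalities of
Theorems~A--C.

\subsection{Approximation of the universal cover}
Let $\chi\le0$. Surface groups are residually finite~\cite{Hem}, so there are
normal subgroups $\pi_1(\M)=\Gamma_1\supset\Gamma_2\supset\cdots$ of finite index
$\ell_n\to\infty$ with trivial intersection. The surface
$\M_n=\Gamma_n\backslash\Mt$ has area $A_n=\ell_nA$ and the same $\Kb$. Its heat
kernel
\[
 p_{n,t}(x,y)=\sum_{\gamma\in\Gamma_n}\pt_t(x,\gamma y)
\]
is invariant under the diagonal action of $\Gamma_1$ and decreases to $\pt_t$.
By parabolic regularity the derivatives converge locally uniformly.

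\begin{lemma}[Monotonicity in the tower]\label{lem:tower}
As $n\to\infty$, $H_T(\M_n)\uparrow\widetilde H_T$ and
$V_t(\M_n)/\ell_n\uparrow\widetilde V_t$.
\end{lemma}
\begin{proof}
Unfolding gives $H_T(\M_n)=\av{-\int_{\Mt}\pt^{\,T}\log p_n^T}$. Since
$C\ge p_n^T\downarrow\pt^{\,T}$, monotone convergence applies. The inequality
$(\sum a_i)^2/\sum b_i\le\sum a_i^2/b_i$ gives $J_{n,t}\le J_{n+1,t}\le\tilde J_t$
for the Fisher tensors. Also
$J_{n,t}(X,X)=\int_{\Mt}(\partial_X\log p_{n,t})^2\pt_t$, so Fatou's lemma gives
$J_{n,t}\uparrow\tilde J_t$. The volumes converge monotonically.
\end{proof}

\section{Balanced curves and the entropy bound}\label{sec:balanced}

Let $v$ be a local nonvanishing holomorphic lift of a holomorphic map
$\M\to\mathbb{CP}^{N-1}$. The projection $\Pi=vv^*/|v|^2$ and the function
$b=\Delta\log|v|^2\ge0$ do not depend on the lift, and $\int b\,dA$ is $4\pi$
times the degree. Suppose that the image lies in no hyperplane. For a unit
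vector $e$, the function $\log|e^*v|^2$ is then subharmonic and not identically
$-\infty$. Therefore
\begin{equation}\label{eq:sub}
 \varphi_e:=\log(e^*\Pi e)\in L^1(\M),\qquad\varphi_e\le0,\qquad
 \Delta\varphi_e\ge-b
\end{equation}
in the sense of distributions. We include the proof of the balancing lemma of
\cite{BLY}.

\begin{lemma}[Balanced curves]\label{lem:balanced}
For each integer $N\ge1$ there is a holomorphic map $\M\to\mathbb{CP}^{N-1}$ with
\[
 \av\Pi=N^{-1}I,\qquad\av b\le4\pi N/A-\Kb .
\]
\end{lemma}
\begin{proof}
By Riemann--Roch, a line bundle of degree $N-\chi/2$ has $N$ linearly
independent holomorphic sections. After removal of common zeros they define a
map of degree at most $N-\chi/2$ whose image lies in no hyperplane. This gives
the bound on $\av b$, which is preserved when $v$ is replaced by $Lv$ with
$L\in SL_N(\mathbb C)$.

By compactness, $\max\varphi_e$ is bounded below uniformly in $e$. Green's
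representation formula, with a nonnegative Green function, and \eqref{eq:sub}
give $\av{\varphi_e}\ge\max\varphi_e-C\ge-C'$. Taking for $e$ a top eigenvector
of $L^*L$, we obtain
\[
 \av{\log\tr(L^*L\,\Pi)}\ge\log\|L\|^2-C' .
\]
So the left side attains its minimum on $SL_N(\mathbb C)$. Replace $v$ by $Lv$
for a minimizer $L$. Differentiation along $e^{\epsilon X}$ gives
$\tr(X\av\Pi)=0$ for all traceless Hermitian $X$, and $\tr\av\Pi=1$.
\end{proof}

For a balanced curve,
\begin{equation}\label{eq:q}
 q(x,y)=\frac NA\tr\bigl(\Pi(x)\Pi(y)\bigr)
\end{equation}
is a probability density in $y$ for every $x$.

\begin{proposition}[Entropy on a closed surface]\label{prop:closed}
For every integer $N\ge1$ and every clock $T$ of mean $t$,
\begin{equation}\label{eq:closed}
 H_T(g)+\av{D\bigl(p^T(x,\cdot)\,\|\,q(x,\cdot)\bigr)}
 \le\log\frac AN+\frac{4\pi tN}A-\Kb t .
\end{equation}
\end{proposition}
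\begin{proof}
The function $\varphi_x(y)=\log\tr(\Pi(x)\Pi(y))$ has the form \eqref{eq:sub}. It
is smooth near $x$ and vanishes at $x$. Testing \eqref{eq:sub} against the
positive function $p_s(x,\cdot)$ gives $\frac d{ds}P_s\varphi_x(x)\ge-P_sb(x)$.
Integrate from $0$ to $s$ and average over $x$. Since $\av{P_sb}=\av b$,
\[
 \av{P_s\varphi_x(x)}\ge-s\av b .
\]
The left side of \eqref{eq:closed} equals
$\av{-\int p^T\log q}=\log(A/N)-\E\av{P_T\varphi_x(x)}$. It is therefore at most
$\log(A/N)+t\av b$, and Lemma~\ref{lem:balanced} applies.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~A]
If $\chi\le0$, apply \eqref{eq:closed} on $\M_n$ with
$N_n=\lceil A_n/(4\pi t)\rceil$. The right side tends to $\log(4\pi et)-\Kb t$,
and Lemma~\ref{lem:tower} gives \eqref{eq:A}. On the sphere $\Kb=4\pi/A$, so the
right side of \eqref{eq:closed} is $\log(A/N)+4\pi t(N-1)/A$. The choice
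$N=\lceil A/(4\pi t)\rceil$ gives both assertions.
\end{proof}

\section{The equality case}\label{sec:equality}

Throughout this section $\chi\le0$ and $k=-\Kb$.

\subsection{The optimal clock}
On the simply connected space form of curvature $-k$, let $r$ be the distance
from a point $o$, and put
\[
 R=\frac2k\log\cosh\frac{\sqrt k\,r}2,\qquad f_t=\frac1{4\pi t}e^{-(k+1/t)R},
\]
with $R=r^2/4$ if $k=0$. Then $\Delta R=1$, and the area element of the shells
is $4\pi e^{kR}dR$. Thus $f_t$ is a probability density under which $R$ is
exponential with mean $t$.

The variable $T_t$ has mean $t$. For $k>0$ it dominates a multiple of
$\xi_0+\xi_1$, so it is a clock. Since $t_j-t_{j+1}=kt_jt_{j+1}$, we have
$(t_j-t_{j+1})^2\le k(t_j^3-t_{j+1}^3)/3$, which gives the variance bound stated
after \eqref{eq:clock}.

\begin{lemma}[Constant curvature]\label{lem:model}
Let $g$ have constant curvature. Then $\pt^{\,T_t}(o,\cdot)=f_t$. A clock $T$ of
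mean $t$ gives equality in the second inequality of \eqref{eq:A} if and only if
it has the law of $T_t$.
\end{lemma}
\begin{proof}
The first assertion is clear for $k=0$. For $k>0$ one has
$|\nabla R|^2=(1-e^{-kR})/k$, and hence
\[
 \Delta e^{-aR}=\frac{a(a-k)}ke^{-aR}-\frac{a^2}ke^{-(a+k)R}.
\]
With $a=k+1/t_j=1/t_{j+1}$ this reads
$\bigl(1-(t_j-t_{j+1})\Delta\bigr)f_{t_j}=f_{t_{j+1}}$. These functions vanish at
infinity, so the maximum principle gives
$f_{t_j}=\E P_{(t_j-t_{j+1})\xi_j}f_{t_{j+1}}$. By iteration,
$f_t=\E P_{S_n}f_{t_n}$, where $S_n$ is the sum of the first $n$ terms of
\eqref{eq:clock}. Now $S_n\to T_t$ almost surely and $f_{t_n}dA\to\delta_o$
weakly. Testing against continuous functions of compact support proves the
first assertion.

For any clock of mean $t$, Dynkin's formula gives $\int\pt^{\,T}(o,\cdot)R\,dA=t$.
Therefore
\[
 \widetilde H_T+D\bigl(\pt^{\,T}(o,\cdot)\,\|\,f_t\bigr)=\log(4\pi et)+kt .
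\]
Equality in \eqref{eq:A} thus means $\E P_T=\E P_{T_t}$. This says that the
Laplace transforms of $T$ and $T_t$ agree on the spectrum $[k/4,\infty)$, and so
that the laws agree.
\end{proof}

\subsection{Rigidity of the metric}
Equality forces the transition density to have the form \eqref{eq:q} locally.

\begin{lemma}[A limit of balanced curves]\label{lem:limit}
Suppose $\widetilde H_T(g)=\log(4\pi et)-\Kb t$. Let $\Omega$ be a coordinate disk
whose closure lies in a chart of $\M$, identified with one of its lifts to $\Mt$.
There is a Hermitian positive semidefinite kernel $\mathsf K(z,w)$ on
$\Omega\times\Omega$, holomorphic in $z$ and antiholomorphic in $w$, with
$\mathsf K(z,z)\not\equiv0$, such that
\begin{equation}\label{eq:limit}
 4\pi t\,\pt^{\,T}(z,w)=\frac{|\mathsf K(z,w)|^2}{\mathsf K(z,z)\mathsf K(w,w)}
\end{equation}
wherever the denominator is nonzero.
\end{lemma}
\begin{proof}
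Let $q_n,b_n$ belong to the balanced curve on $\M_n$ used in the proof of
\eqref{eq:A}. By the hypothesis and Lemma~\ref{lem:tower}, the averaged relative
entropy in \eqref{eq:closed} tends to zero. Pinsker's inequality
$\|p-q\|_1^2\le2D(p\|q)$ and Lemma~\ref{lem:balanced} give
\[
 \iint_{\M_n\times\M_n}|p_n^T-q_n|=o(\ell_n),\qquad
 \int_{\M_n}b_n\,dA\le C\ell_n .
\]
The disk has $\ell_n$ disjoint lifts to $\M_n$. By Markov's inequality we can
choose one of them, and identify it with $\Omega$, so that
$\iint_{\Omega\times\Omega}|p_n^T-q_n|\to0$ and $\int_\Omega b_n\,dA\le3C$. The
restriction of $p_n^T$ does not depend on this choice, because the cover is
normal. Hence $q_n\to\pt^{\,T}$ in $L^1(\Omega\times\Omega)$.

Multiply a holomorphic lift $v_n$ on $\Omega$ by a nonvanishing holomorphic
function so that $\log|v_n|^2$ vanishes on $\partial\Omega$. Then $-\log|v_n|^2$
is the Dirichlet Green potential of $b_n\,dA$. It is nonnegative and bounded in
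$L^1$. Thus $|v_n|\le1$, and $\int_\Omega|v_n|^2\ge c$ by Jensen's inequality. By
Montel's theorem, a subsequence of the kernels $v_n(w)^*v_n(z)$ converges
locally uniformly to a kernel $\mathsf K$, and $\int_\Omega\mathsf K(z,z)\ge c$.
Since $N_n/A_n\to1/(4\pi t)$, identity \eqref{eq:limit} holds almost everywhere on
the open set where its denominator is nonzero. Both sides are continuous there.
\end{proof}

The next step uses only that $\E P_T$ is a strictly positive operator commuting
with $\Delta$. A related commutation problem for Berezin transforms was studied
by Engli\v s~\cite{Eng}.

\begin{proposition}[Local rigidity]\label{prop:rigid}
If \eqref{eq:limit} holds, then $g$ has constant curvature on $\Omega$.
\end{proposition}
\begin{proof}
\emph{Step 1: nondegeneracy.}
The function $\phi(z)=\log\mathsf K(z,z)$ is real analytic and subharmonic on a
dense open set. Suppose that it is harmonic on a small disk $\Omega'$, say
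$\phi=2\operatorname{Re}\eta$ with $\eta$ holomorphic. Polarization gives
$\mathsf K(z,w)=e^{\eta(z)+\overline{\eta(w)}}$, so $\pt^{\,T}$ is constant on
$\Omega'\times\Omega'$. Then $\int u\,\E P_Tu=0$ for all mean-zero
$u\in C_c^\infty(\Omega')$. This contradicts the spectral theorem, since
$\E e^{-\lambda T}>0$. Hence $\Delta\phi>0$ on a dense open set $\mathcal U$.

\emph{Step 2: normal form.}
Center the coordinate at a point of $\mathcal U$ and put
$F(z,\bar w)=\log\mathsf K(z,w)$ nearby. Replace $F$ by
$F(z,\bar w)-F(z,0)-F(0,\bar w)+F(0,0)$. This changes neither \eqref{eq:limit} nor
$\Delta\phi$. Take $F_{\bar w}(z,0)/F_{z\bar w}(0,0)^{1/2}$ as the new coordinate
(Bochner's coordinate, see \cite{Cal}). Then
\[
 F(z,\bar w)=z\bar w+\sum_{i,j\ge2}c_{ij}z^i\bar w^j,\qquad
 c_{ji}=\overline{c_{ij}},\qquad\phi(z)=F(z,\bar z),
\]
and $4\pi t\,\pt^{\,T}=\exp\bigl(F+\bar F-\phi(z)-\phi(w)\bigr)$.

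\emph{Step 3: commutation.}
We have $\Delta_z\pt^{\,T}=\Delta_w\pt^{\,T}$ in distributions, because this holds
for each $\pt_s$. Near the center the kernel is smooth, so the identity holds
pointwise. At $z=0$ we have $F=0$, $F_z=\bar w$, $\phi_z=0$ and
$\phi_{z\bar z}=1$. Division by $\pt^{\,T}(0,w)$ therefore gives
\begin{equation}\label{eq:commute}
 \frac{1-|w|^2}{\varrho(0)}=\frac{\phi_{w\bar w}-|\phi_w|^2}{\varrho(w)} .
\end{equation}
In particular $\Delta\phi(w)=\phi_{w\bar w}/\varrho(w)=\Delta\phi(0)+O(|w|^2)$. The
center was arbitrary, so $\Delta\phi$ is locally constant on $\mathcal U$. Thus
$\varrho(w)=\varrho(0)\phi_{w\bar w}$, and \eqref{eq:commute} becomes
$|\phi_w|^2=|w|^2\phi_{w\bar w}$. The coefficient of $w^3\bar w^2$ is $5c_{32}$ on
the left and $6c_{32}$ on the right. Hence $c_{32}=c_{23}=0$, and
\[
 \varrho(w)=\varrho(0)\bigl(1+4c_{22}|w|^2+O(|w|^4)\bigr).
\]
It follows that $dK=0$ at the center. So $dK=0$ on $\mathcal U$, and on $\Omega$
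by continuity.
\end{proof}

Since $\M$ is connected, Lemmas~\ref{lem:model} and~\ref{lem:limit} and
Proposition~\ref{prop:rigid} complete the proof of Theorem~A.

\begin{corollary}[Observation on the closed surface]\label{cor:closed}
Let $g_0$ have constant curvature and area $A$. There are $c,C,t_*>0$, depending
only on $g_0$, such that every metric $g$ of area $A$ on $\M$ satisfies
\[
 H_{T_t}(g)\le H_{T_t}(g_0)+Ce^{-c/t}\qquad(0<t<t_*).
\]
\end{corollary}
\begin{proof}
By Theorem~A it suffices to bound $\widetilde H_{T_t}(g_0)-H_{T_t}(g_0)$. For a
source $x$, this difference is the conditional entropy of the lifted endpoint
given its projection. It is at most $-\sum_\gamma w_\gamma\log w_\gamma$, where
$w_\gamma$ is the probability of the Dirichlet cell centered at $\gamma x$. For
$\gamma\ne1$ that cell lies in $\{r\ge d(x,\gamma x)/2\}$. As $R$ is convex in $r$
and $d(x,\gamma x)$ is at least the systole, Lemma~\ref{lem:model} gives
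$w_\gamma\le e^{-c\,d(x,\gamma x)/t}$. Use $-w\log w\le\sqrt w$ for $\gamma\ne1$
and $-w\log w\le1-w$ for $\gamma=1$. The orbit grows at most exponentially, so the
sum is $O(e^{-c'/t})$, uniformly in $x$.
\end{proof}

\section{The Fisher volume and the heat trace}\label{sec:fisher}

\subsection{Integration over scales}
\begin{proof}[Proof of \eqref{eq:C1}]
On a closed surface, de Bruijn's identity, the symmetry of $p_s$ and the
arithmetic--geometric mean inequality give
\[
 \frac d{ds}H_s=\av{\tr_gJ_s}\ge\frac{V_s}{sA}.
\]
As $s\to0$ one has $H_s=\log(4\pi es)+O(s)$ and $V_s=A+O(s)$; see \cite{MPR} and
\cite[\S14]{CJ}. Hence
$\int_0^t(V_s-A)\,ds/s\le A\bigl(H_t-\log(4\pi et)\bigr)$. If $\chi\le0$, apply
this to $\M_n$, divide by $\ell_n$, and use Lemma~\ref{lem:tower} and monotone
convergence. In every genus we obtain
\[
 \int_0^t(\widetilde V_s-A)\,\frac{ds}s\le A\bigl(\widetilde H_t-\log(4\pi et)\bigr),
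\]
and Theorem~A gives \eqref{eq:C1}. On a torus, equality forces equality in
Theorem~A, so $g$ is flat. Conversely, $\widetilde V_s=A$ for a flat metric.
\end{proof}

\subsection{From entropy to return density}
Jensen's inequality gives $\av{\log p_{2t}(x,x)}\ge-H_t$, which loses the factor
$2/e$ in the Euclidean plane. The following bound loses nothing there. Its first
step is the usual estimate for the relative entropy of two diffusions; compare
\cite{BRS}.

\begin{proposition}[Entropy controls returns]\label{prop:return}
Let $S$ have density $\frac2{\pi t}\sqrt{s/(t-s)}$ on $(0,t)$. For every $x\in\M$,
\[
 \E\log p_S(x,x)\ge\int_\M p_{t/4}(x,y)\log p_{t/4}(x,y)\,dA(y).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: two speeds of the heat flow.}
Put $u_\tau=p_\tau(x,\cdot)$ and $\mathsf h(\tau)=-\int u_\tau\log u_\tau$. Then
$\mathsf h'(\tau)=\int|\nabla u_\tau|^2/u_\tau\le C/\tau$ for $\tau\le t$, by
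\cite{LY}. For a positive piecewise smooth function $\theta(\tau)$, let
$w=\log(u_\theta/u_\tau)$ and $\mathcal D(\tau)=\int u_\theta w$. Integration by
parts and completion of the square give
\begin{equation}\label{eq:speeds}
 \mathcal D'=(1-\theta')\int\nabla u_\theta\cdot\nabla w-\int u_\theta|\nabla w|^2
 \le\tfrac14(1-\theta')^2\,\mathsf h'(\theta).
\end{equation}
Jensen's inequality for the measure $u_\theta\,dA$ gives
\begin{equation}\label{eq:jensen}
 \log p_{2\tau}(x,x)=\log\int u_\tau^2\ge-\mathsf h(\theta)-2\mathcal D(\tau).
\end{equation}

\emph{Step 2: the time scale of a bridge.}
Fix $s\in(0,t)$ and take $\theta=\min\{\tau,\ \tau-(\tau^2-\epsilon^2)/s\}$ on
$(0,s/2]$. Then $\mathcal D=0$ for $\tau\le\epsilon$. Integrate \eqref{eq:speeds},
use \eqref{eq:jensen} at $\tau=s/2$, and let $\epsilon\to0$. Dominated convergence
applies because $\theta\ge\tau/2$. The result is
\[
 \log p_s(x,x)\ge-\mathsf h(s/4)-\frac12\int_0^{s/2}(1-\theta')^2\,\mathsf h'(\theta)\,d\tau,
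 \qquad\theta=\tau-\tau^2/s .
\]
Use $\theta$ as the variable, with $\theta'=\sqrt{1-4\theta/s}$, and add
$\mathsf h(t/4)$ to both sides:
\[
 \log p_s(x,x)+\mathsf h(t/4)\ge\int_0^{t/4}
 \Bigl[1-\mathbf 1_{\{s>4\theta\}}\frac{s-2\theta}{\sqrt{s(s-4\theta)}}\Bigr]
 \mathsf h'(\theta)\,d\theta .
\]

\emph{Step 3: averaging.}
For each $\theta$ the bracket has mean zero at $s=S$, because the arcsine law on
$(4\theta,t)$ has mean $2\theta+t/2$:
\[
 \frac2{\pi t}\int_{4\theta}^t\frac{s-2\theta}{\sqrt{(s-4\theta)(t-s)}}\,ds=1 .
\]
The positive part of the bracket is $\mathbf 1_{\{s\le4\theta\}}$. So its absolute
value has mean $O(\theta^{3/2})$, and Fubini's theorem applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:C2}]
The variable $S/t$ has the beta law with parameters $(\frac32,\frac12)$. Thus
$\E S=3t/4$ and $\E\log S=\log(et/4)$. Proposition~\ref{prop:return} and
Theorem~A give
\[
 \E\av{\log\bigl(4\pi S\,p_S(x,x)\bigr)}\ge\log(\pi et)-H_{t/4}
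 \ge\frac{2\pi\chi_-}A\cdot\frac t4=\E\Bigl[\frac{4\pi S}A\cdot\frac{\chi_-}6\Bigr].
\]
Since $\log y\le y-1$, the left side is at most $\E[4\pi SZ(S)/A-1]$. This is
\eqref{eq:C2}, and Theorem~C is proved.
\end{proof}

\begin{corollary}[Sharp bounds for resolvent powers]\label{cor:powers}
For every $(\M,g)$, every $m>0$ and $1<\sigma\le\frac52$,
\[
 \sum_{j\ge0}\frac1{(\lambda_j+m)^\sigma}\ge
 \frac{A}{4\pi(\sigma-1)\,m^{\sigma-1}}+\frac{\chi_-}{6\,m^\sigma}.
\]
\end{corollary}
\begin{proof}
Let $\mathsf z(s)$ be the bounded function in parentheses in \eqref{eq:C2}. The
Laplace transform of \eqref{eq:C2} gives
$\int_0^\infty e^{-ms}s^{3/2}\mathsf z(s)\,ds\ge0$ for all $m>0$. For
$\sigma<\frac52$, the function $s^{\sigma-5/2}$ is a positive mixture of decaying
exponentials. Hence $\int_0^\infty e^{-ms}s^{\sigma-1}\mathsf z(s)\,ds\ge0$, which
is the assertion.
\end{proof}

\section{Osculating frames and the resolvent}\label{sec:frames}

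The genus is now arbitrary. By uniformization, $g=\rho g_0$ with $g_0$ of
curvature $\Kb$ and area $A$. On $\Mt$, minus one point in the case of the sphere,
choose $z$ with
\[
 g_0=\frac{4|dz|^2}{(1+\Kb|z|^2)^2},\qquad\text{and put}\quad
 R=\Kb^{-1}\log(1+\Kb|z|^2),
\]
with $R=|z|^2$ if $\Kb=0$. Solve $\Delta_{g_0}\psi=\rho-1$ on $\M$ and set
$\phi=R+\psi$. Then $\Delta_g\phi=1$.

\subsection{The coherent-state curve}
For large $\beta$, let $\mathcal H_\beta$ be the space of holomorphic functions of
$z$ with $\|f\|^2=\int|f|^2e^{-\beta\phi}dA<\infty$. On the sphere we take
$\beta=\Kb\mathsf d$ with $\mathsf d$ an integer. Since $\psi$ is bounded,
$\mathcal H_\beta$ then consists of the polynomials of degree at most $\mathsf d$.
These are the sections of $\mathcal O(\mathsf d)$, and the constructions below
extend across $z=\infty$ by a rotation of the coordinate. If $\Kb\le0$, the space
contains all polynomials, and we put $\mathsf d=\infty$.

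For an orthonormal basis $(f_i)$ put
\[
 v(z)=(f_i(z))_i\in\ell^2,\qquad B=|v|^2e^{-\beta\phi},\qquad\Pi=vv^*/|v|^2 .
\]
Orthonormality says that, weakly,
\begin{equation}\label{eq:identity}
 \int_{\Mt}B\,\Pi\,dA=I .
\end{equation}
For a deck transformation $\gamma$, write
$\phi\circ\gamma-\phi=2\operatorname{Re}\eta_\gamma$ with $\eta_\gamma$ holomorphic.
The map $f\mapsto e^{-\beta\eta_\gamma}f\circ\gamma$ is unitary, so
$v\circ\gamma=e^{\beta\eta_\gamma}\mathsf U_\gamma v$ with $\mathsf U_\gamma$
unitary. Thus $B$ is invariant, and $\Pi$ is \emph{equivariant}:
$\Pi\circ\gamma=\mathsf U_\gamma\Pi\mathsf U_\gamma^*$. For operators, $(W,W')$ and
$|W|$ denote the Hilbert--Schmidt product and norm. Products of equivariant
fields are functions on $\M$.

We need only a crude form of Tian's peak section estimate~\cite{Tian}.

\begin{lemma}[Concentration]\label{lem:peak}
Put $q_\beta(x,y)=\frac\beta{4\pi}(\Pi(x),\Pi(y))$. As $\beta\to\infty$, uniformly in
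$x$,
\[
 B(x)=\frac\beta{4\pi}\bigl(1+O(\beta^{-1/2})\bigr),\qquad
 \int_{\Mt}\Bigl|q_\beta(x,y)-\frac\beta{4\pi}e^{-\beta d(x,y)^2/4}\Bigr|\,dA(y)
 =O(\beta^{-1/4}).
\]
\end{lemma}
\begin{proof}
Choose a coordinate $w$ centered at $x$ and a holomorphic $\eta$ on $|w|<2r_0$ with
\[
 g=4(1+O(|w|))|dw|^2,\qquad\phi-2\operatorname{Re}\eta=|w|^2+O(|w|^3).
\]
Then $d(x,\cdot)^2/4=|w|^2+O(|w|^3)$. Take $r_0$ so small that the cubic errors are
at most $|w|^2/2$. These choices are uniform in $x$, since $\M$ is compact. If $f$
is holomorphic on $|w|<r_0$, average $fe^{-\beta\eta}$ over this disk against
$e^{-\beta|w|^2}$. The mean value property and Cauchy--Schwarz give
\begin{equation}\label{eq:submean}
 |f(x)|^2e^{-\beta\phi(x)}\le\frac\beta{4\pi}\bigl(1+O(\beta^{-1/2})\bigr)\|f\|^2 .
\end{equation}

Let $f_0=\zeta e^{\beta\eta}$, where $\zeta$ is a cutoff equal to one on $|w|\le r_0$.
Then $\|f_0\|^2=\frac{4\pi}\beta(1+O(\beta^{-1/2}))$. H\"ormander's
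theorem~\cite{Hor} solves $\bar\partial u=\alpha$ on a plane domain with
$\int|u|^2e^{-\Psi}\le\int|\alpha|^2e^{-\Psi}/\Psi_{z\bar z}$, in Lebesgue measure,
whenever $\Psi$ is smooth and $\Psi_{z\bar z}>0$. Take
$e^{-\Psi}=4\varrho e^{-\beta\phi}$, so that $\Psi_{z\bar z}=\varrho(\beta+2K)$, and
take $\alpha=\bar\partial f_0$. Then $\|u\|=O(e^{-c\beta})$. Estimate
\eqref{eq:submean} applies to $u$. So the unit vector
$f=(f_0-u)/\|f_0-u\|\in\mathcal H_\beta$ satisfies
$|f(x)|^2e^{-\beta\phi(x)}=\frac\beta{4\pi}(1+O(\beta^{-1/2}))$.

The maximum of this quantity over unit vectors is $B(x)$, which proves the first
assertion. The maximum is attained at the normalized reproducing kernel $k_x$,
and the inner product of $f$ with $k_x$ has modulus $1-O(\beta^{-1/2})$. Up to a
phase, $k_x$ is therefore within $O(\beta^{-1/4})$ of $f_0/\|f_0\|$. Since
$|k_x(y)|^2e^{-\beta\phi(y)}=B(y)(\Pi(x),\Pi(y))$, the second assertion follows.
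\end{proof}

\subsection{The Pl\"ucker identity}
For finite $j\le\mathsf d$, the vectors $v,v',\dots,v^{(j)}$ are independent at every
point, because $\mathcal H_\beta$ contains the polynomials of degree $j$. Let $e_j$
be the component of $v^{(j)}$ orthogonal to the lower derivatives. Put
$a_j=|e_j|^2$ and $\Pi_j=e_je_j^*/a_j$. These projections are smooth, mutually
orthogonal, independent of the coordinate and equivariant, and $\Pi_0=\Pi$.

\begin{lemma}[The averaged energy is universal]\label{lem:plucker}
There are smooth positive functions $b_j$ on $\M$, $0\le j<\mathsf d$, with
\begin{equation}\label{eq:plucker}
 \av{b_j}=(j+1)(\beta-j\Kb),
\end{equation}
such that for every finitely supported real sequence $(y_j)$ the field
$Y=\sum y_j\Pi_j$ satisfies
\[
 |Y|^2=\sum_jy_j^2,\qquad|\nabla Y|^2=\sum_{j<\mathsf d}b_j\,(y_{j+1}-y_j)^2 .
\]
\end{lemma}
\begin{proof}
By construction $\bar\partial e_j$ lies in the span of $e_0,\dots,e_{j-1}$, and
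$\partial e_j-e_{j+1}$ in the span of $e_0,\dots,e_j$. Differentiating the
orthogonality relations gives the Frenet equations
\begin{equation}\label{eq:frenet}
 \partial e_j=e_{j+1}+(\partial\log a_j)\,e_j,\qquad
 \bar\partial e_j=-\frac{a_j}{a_{j-1}}\,e_{j-1}.
\end{equation}
Terms containing $e_{-1}$ or $e_{\mathsf d+1}$ are omitted. Hence
$\partial\Pi_j=E_j-E_{j-1}$, where the operators $E_j=e_{j+1}e_j^*/a_j$ are mutually
orthogonal. This gives the formula for $|\nabla Y|^2$, with
\[
 b_j=\frac{a_{j+1}}{\varrho\,a_j}=|\nabla(\Pi_0+\dots+\Pi_j)|^2 .
\]
Set $b_{-1}=0$, and $b_{\mathsf d}=0$ on the sphere. The $e_j$-component of
$\partial\bar\partial e_j=\bar\partial\partial e_j$ reads
$\Delta\log a_j=b_j-b_{j-1}$. Consequently
\[
 \Delta\log B=b_0-\beta,\qquad
 \Delta\log b_j=b_{j+1}-2b_j+b_{j-1}+2K\quad(0\le j<\mathsf d).
\]
The left sides have average zero on $\M$, and $\av K=\Kb$. The resulting recursion
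has the solution \eqref{eq:plucker}.
\end{proof}

\subsection{Comparison of Green functions}
Fix $m>0$ and let $G(x,y)=\int_0^\infty e^{-mt}\pt_t(x,y)\,dt$. Write
$G_x=G(x,\cdot)$, so that $\int G_x\,dA=1/m$. By \eqref{eq:heat},
\begin{equation}\label{eq:green}
 G(x,y)=G_{\mathbb R^2}(d(x,y))+\mathfrak r(x,y),
\end{equation}
where $G_{\mathbb R^2}$ is the Euclidean Green function of $m-\Delta$ and
$\mathfrak r$ is bounded and continuous. In particular
$G\le C(1+\log_+(1/d))$ and $G_x\in L^2$. A superscript $0$ marks the objects built
from $g_0$. Then
$\mathcal R_m(g)=\av{\mathfrak r(x,x)}-\mathfrak r^0(o,o)$ for any point $o$.

\begin{theorem}[The return inequality with a remainder]\label{thm:remainder}
For every $\tau>0$,
\[
 \mathcal R_m(g)\ge
 m\av{\bigl(\|(G_x-\tau)_+\|_{L^2}-\|(G^0_o-\tau)_+\|_{L^2}\bigr)^2}.
\]
\end{theorem}
\begin{proof}
\emph{Step 1: an operator-valued potential.}
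Put
\[
 U(x)=\frac\beta{4\pi}\int_{\Mt}G(x,y)\Pi(y)\,dA(y).
\]
This is a bounded equivariant field of nonnegative trace-class operators. It
solves $(m-\Delta)U=\frac\beta{4\pi}\Pi$, so it is smooth with values in the
Hilbert--Schmidt class. For smooth equivariant Hermitian fields let
$\mathcal E(W,W')=\av{(\nabla W,\nabla W')+m(W,W')}$. Stokes' theorem on $\M$ gives
\begin{equation}\label{eq:weak}
 \mathcal E(U,W)=\frac\beta{4\pi}\av{(\Pi,W)} .
\end{equation}

\emph{Step 2: the model.}
For $g_0$ the monomials form an orthogonal basis of $\mathcal H^0_\beta$. At $z=0$
the vectors $e_j^0$ are multiples of the corresponding coordinate vectors, and
$U^0(0)$ is diagonal by rotational symmetry. All orientation-preserving isometries
of the space form act unitarily, as the deck transformations did. Hence
$U^0=\sum y_j\Pi_j^0$ with constant, nonnegative, summable $y_j$, and the $b_j^0$
are constant. Differentiating $U^0e_j^0=y_je_j^0$ and using \eqref{eq:frenet} gives
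$(\partial U^0)e_j^0=(y_j-y_{j+1})e_{j+1}^0$. So \eqref{eq:plucker} and
\eqref{eq:weak} yield
\begin{equation}\label{eq:Q}
 \mathcal Q(y):=\sum_{j<\mathsf d}(j+1)(\beta-j\Kb)(y_{j+1}-y_j)^2+m\sum_jy_j^2
 =\mathcal E^0(U^0,U^0)=\frac\beta{4\pi}\,y_0 .
\end{equation}

\emph{Step 3: transplantation.}
Use these eigenvalues with the frame of $g$, and put $Y=\sum y_j\Pi_j$. Let
$Y^\epsilon$ correspond to the finitely supported sequence
$y^\epsilon_j=(y_j-\epsilon)_+$. Lemma~\ref{lem:plucker} gives
$\mathcal E(Y^\epsilon,Y^\epsilon)=\mathcal Q(y^\epsilon)\le\mathcal Q(y)$. Also
$(\Pi,Y^\epsilon)=y_0^\epsilon$. By \eqref{eq:weak} and \eqref{eq:Q},
\[
 m\av{|U-Y^\epsilon|^2}\le\mathcal E(U-Y^\epsilon,U-Y^\epsilon)
 \le\frac\beta{4\pi}\bigl(\av{(\Pi,U)}-2y_0^\epsilon+y_0\bigr).
\]
Let $\epsilon\to0$ and note that $y_0=(\Pi^0,U^0)$:
\begin{equation}\label{eq:key}
 \frac{4\pi m}\beta\av{|U-Y|^2}\le\av{(\Pi,U)}-(\Pi^0,U^0).
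\end{equation}

\emph{Step 4: the limit of the right side.}
We have $(\Pi(x),U(x))=\int G(x,y)q_\beta(x,y)\,dA(y)$. The difference between
$q_\beta$ and the Gaussian in Lemma~\ref{lem:peak} is at most $\beta$ pointwise and
is $O(\beta^{-1/4})$ in $L^1$. Splitting the integral at $d(x,y)=1/\beta$ shows that
replacing $q_\beta$ by the Gaussian costs $O(\beta^{-1/4}\log\beta)$. Normal
coordinates and \eqref{eq:green} then give
\[
 (\Pi(x),U(x))=\frac\beta{4\pi}\int_{\mathbb R^2}G_{\mathbb R^2}(|w|)\,e^{-\beta|w|^2/4}\,dw
 +\mathfrak r(x,x)+o(1),
\]
uniformly in $x$. The integral is the same for $g$ and $g_0$. So the right side of
\eqref{eq:key} tends to $\mathcal R_m(g)$ as $\beta\to\infty$. This already proves
\eqref{eq:B}.

\emph{Step 5: the remainder.}
Let $\Theta(u)=(u-\tau)_+^2$. Fix $x$ and write $U(x)=\int FB\,\Pi\,dA$, where
$F=\beta G_x/(4\pi B)$. The Berezin--Lieb inequalities \cite{Ber1,Lieb} state that
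\[
 \int\Theta\bigl((\Pi(y),U(x))\bigr)B(y)\,dA(y)\le\tr\Theta(U(x))\le\int\Theta(F)B\,dA .
\]
Both follow from \eqref{eq:identity} and Jensen's inequality in an eigenbasis of
$U(x)$. By Lemma~\ref{lem:peak}, $F=(1+o(1))G_x$ uniformly, and
$\liminf(\Pi(y),U(x))\ge G(x,y)$ for $y\ne x$. Fatou's lemma and dominated
convergence give
\[
 \frac{4\pi}\beta\,|(U(x)-\tau)_+|^2\longrightarrow\|(G_x-\tau)_+\|_{L^2}^2 .
\]
The same limit holds in the model, and $|(Y(x)-\tau)_+|=|(U^0(o)-\tau)_+|$. Finally,
$|(W-\tau)_+|$ is the Hilbert--Schmidt distance from $W$ to the set
$\{W'\le\tau\}$, so it is $1$-Lipschitz in $W$. Insert this in \eqref{eq:key} and
apply Fatou's lemma in $x$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~B]
Constant curvature gives $\mathcal R_m=0$. Conversely, suppose
$\mathcal R_m(g)=0$. For almost every $x$, the two norms in
Theorem~\ref{thm:remainder} agree for all rational $\tau>0$, and hence for all
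$\tau>0$. Fix such an $x$. Differentiating the squared norms twice shows that
$a(\tau)=\operatorname{Area}\{G_x>\tau\}$ is the same function as in the model.

In a holomorphic coordinate $w$ centered at $x$, the function
$G_x+\frac1{2\pi}\log|w|$ is $C^1$, because its Laplacian lies in every $L^p$ with
$p<\infty$. For large $\tau$ the set $\{G_x>\tau\}$ is therefore a smooth disk that
shrinks to $x$, and $\nabla G_x\ne0$ on its boundary. Let $L$ be the length of this
boundary. Cauchy--Schwarz, the equation $(m-\Delta)G_x=\delta_x$ and the coarea
formula give
\[
 L^2\le\int_{G_x=\tau}|\nabla G_x|\int_{G_x=\tau}\frac1{|\nabla G_x|}
 =-a'(\tau)\Bigl(1-m\int_{G_x>\tau}G_x\,dA\Bigr).
\]
The right side is determined by the function $a$. In the model the level sets are
geodesic circles and equality holds. So the right side equals $4\pi a-\Kb a^2$.
Bol's inequality \cite{Oss} states that a disk with curvature at most $K_1$ satisfies
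$L^2\ge4\pi a-K_1a^2$. Hence the supremum of $K$ on $\{G_x>\tau\}$ is at least $\Kb$.
Letting $\tau\to\infty$ gives $K(x)\ge\Kb$. This holds almost everywhere and
$\av K=\Kb$, so $K\equiv\Kb$.

On the sphere, Weyl's law with remainder gives $\lambda_j-\lambda_j^0=O(\sqrt j)$. The
series in Theorem~B therefore converges absolutely, and its sum is
$A\,\mathcal R_m(g)$.
\end{proof}

\section{The remaining fixed-time problem}\label{sec:remaining}

\subsection*{The sphere}
Theorem~B proves the conjectured heat trace inequality of \cite{FWW} after a Laplace
transform. It does not give the sign at an individual time. Likewise,
\eqref{eq:C2} falls half a derivative short of the pointwise bound
$Z(t)\ge A/(4\pi t)+\chi_-/6$. We also do not know whether the round sphere
maximizes $H_t$. For a fixed metric,
$H_t=\log(4\pi et)-\Kb t-\av{K^2}t^2/18+O(t^3)$ by \cite[\S14]{CJ}. Together with
Proposition~\ref{prop:closed}, this shows only that the round sphere is optimal among
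all metrics up to $O(t^2)$.

\subsection*{Higher genus and closed surfaces}
For $\chi<0$, equality in Theorem~A requires the random clock \eqref{eq:clock}. We make
no claim about the maximizer at a deterministic time. The universal cover in
Theorem~B cannot be replaced by the surface itself for all $m$: a long flat torus does
not minimize the regularized trace of $\Delta^{-1}$ in its conformal
class~\cite{DS}. Finally, our theorems identify the exact optimizers. Convergence of
approximate optimizers without a priori bounds is a separate question, which we leave
open.

\end{document}
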